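\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Yamabe-type systems with general potentials]{Singular solutions to Yamabe-type systems with general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct positive solutions with prescribed Fowler-type singularities for strongly coupled critical systems on a closed manifold. In dimensions three to five we assume only that the linear part is cooperative, fully coupled and coercive. No constant solution, nondegeneracy or decay of the potential is needed. The construction can fail only if, as on the round sphere, regular solutions blow up at every point. In higher dimensions we give sufficient conditions on the potential at the singular points, and we show that some such condition is necessary for the gluing.
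\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$, let $\Gamma\subset M$ be finite and nonempty, and let $A$ be a smooth map from $M$ to the symmetric $d\times d$ matrices. We look for solutions $u:M\setminus\Gamma\to\R^d$ of
\begin{equation}\label{S}\tag{$\mathcal S$}
\Delta_gu_i-\sum_{j=1}^dA_{ij}u_j+\frac{n(n-2)}4|u|^{\frac4{n-2}}u_i=0,\qquad i=1,\dots,d,
\end{equation}
that are \emph{positive}, meaning that all entries are positive. Set
\[
m=\tfrac{n-2}2,\quad 2^*=\tfrac{2n}{n-2},\quad L=-\Delta_g+A,\quad f(u)=m(m+1)|u|^{2/m}u,\quad A_n=A-\tfrac{n-2}{4(n-1)}R_gI .
\]
Then \eqref{S} reads $Lu=f(u)$. A solution $V$ is \emph{regular} if it is smooth on $M$. In that case its \emph{energy} is $|\Sp^n|^{-1}\int|V|^{2^*}$, and it is \emph{nondegenerate} if $L-f'(V)$ is invertible. We say that $u$ has a \emph{Fowler-type end of necksize $\eps$} at $p$ if, in normal coordinates at $p$,
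\[
u(x)=u_{\eps,R}(x)\big(\Lambda+O(|x|^\alpha)\big).
\]
Here $\alpha>0$, $\Lambda$ is a positive unit vector, and $u_{\eps,R}$ is a Fowler solution (Section \ref{s:fowler}).

For $d=1$ and $A_n=0$ this is the singular Yamabe problem. On the round sphere it is solvable exactly when $\#\Gamma\ge2$, by Caffarelli, Gidas and Spruck \cite{CGS} and Schoen \cite{Sc2}; see also Mazzeo and Pacard \cite{MP}. Byde \cite{By} and Silva Santos \cite{Sa} treated other manifolds under flatness and nondegeneracy assumptions. Recently Chen and Ma \cite{CM1} removed these assumptions for $\#\Gamma\ge2$, and a result that includes one point is announced in \cite{HJWXZ}. Infinite singular sets on the sphere are treated in \cite{LZ}.

Regular solutions of \eqref{S} were studied in \cite{DH,DHV}, and the local behavior of singular ones in \cite{COS1}. The closest work to ours is that of Caju, do \'O and Silva Santos \cite{COS2}. They construct solutions with one Fowler-type end at $p$ under three hypotheses:
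\begin{enumerate}
\item $R_g=n(n-1)$, and some constant unit vector $\Lambda$ is a nondegenerate solution;
\item $A_n=O(|x|^{(n-3)/2})$ at $p$;
\item if $n\ge6$, the Weyl tensor vanishes at $p$ to order $[\frac{n-6}2]$.
\end{enumerate}
The first hypothesis forces $A_n\Lambda\equiv0$, so that $u\Lambda$ solves \eqref{S} whenever $u$ solves the Yamabe equation. All the existence results just quoted are therefore tied to the geometric potential.

Our purpose is to treat general potentials. We use the following assumption.
\begin{itemize}
\item[(C)] $A$ is \emph{cooperative}: $A_{ij}\le0$ for $i\ne j$. It is \emph{fully coupled}: the graph whose edges are the pairs with $A_{ij}\not\equiv0$ is connected. The operator $L$ is \emph{coercive} on $H^1(M;\R^d)$.
\end{itemize}
The first two conditions are void for $d=1$. For cooperative $A$, coercivity is necessary for a positive solution to exist (Section \ref{s:op}). Let $Y(g,A)=\inf\langle Lu,u\rangle/\|u\|_{2^*}^2$, and let $S=m(m+1)|\Sp^n|^{2/n}$ be the sharp Sobolev constant.

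\begin{theorem}\label{t:main}
Let $3\le n\le5$ and assume \textup{(C)}. Then at least one of the following holds.
\begin{itemize}
\item[(I)] For every finite $\Gamma$ and all sufficiently small $\eps_p>0$, $p\in\Gamma$, the system \eqref{S} has a positive solution on $M\setminus\Gamma$ with a Fowler-type end of necksize $\eps_p$ at each $p$. As the necksizes tend to zero, these solutions approach a compact set of regular positive solutions, locally uniformly on $M\setminus\Gamma$.
\item[(II)] There is an integer $k$ such that every point of $M$ is a blow-up point of a sequence of regular positive solutions with energies in $\{1,\dots,k\}$.
\end{itemize}
Moreover, \textup{(I)} holds in each of these cases:
\begin{itemize}
\item[(a)] $n\in\{4,5\}$ and the least eigenvalue of $A_n(x)$ is nonzero for some $x\in M$;
\item[(b)] $Y(g,A)<S$;
\item[(c)] $A$ is replaced by $A+tI$, for any $t\ge0$ outside a countable set.
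\end{itemize}
\end{theorem}

On the round sphere with $d=1$ and $A_n=0$, (II) holds and (I) fails. For a single equation in dimensions four and five this is the only exception, and the answer is complete.

\begin{corollary}\label{c:scalar}
Let $d=1$ and $n\in\{4,5\}$. There is a positive solution on $M\setminus\Gamma$ with a Fowler-type end at each point of $\Gamma$ if and only if $L$ is coercive, with one exception. There is none when $(M,g)$ is conformal to the round sphere, $A_n\equiv0$ and $\#\Gamma=1$.
\end{corollary}

In higher dimensions the value of the potential at the singular points matters.

\begin{definition}\label{d:adm}
A point $p$ is \emph{admissible} for a regular positive solution $V$ in each of the following cases:
\begin{itemize}
\item[(A1)] $n\le5$;
\item[(A2)] $n=6$, $A(p)$ is cooperative, and $\langle A_n(p)\Lambda,\Lambda\rangle<12\langle V(p),\Lambda\rangle$ for some unit vector $\Lambda$;
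\item[(A3)] $n\ge7$, and the least eigenvalue of $A_n(p)$ is negative and simple, with a positive eigenvector;
\item[(A4)] $n\ge7$, $A_n=O(|x|^{[n/2]-2})$ at $p$, and the Weyl tensor vanishes at $p$ to order $[\frac{n-6}2]$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:high}
Let $n\ge3$. The conclusion of \textup{(I)} holds for a given set $\Gamma$ in each of these cases.
\begin{itemize}
\item[(i)] The points of $\Gamma$ are admissible for some nondegenerate regular positive solution $V$. The singular solutions then converge to $V$.
\item[(ii)] \textup{(C)} holds, $Y(g,A)<S$, and the points of $\Gamma$ are admissible for the regular positive solutions of least energy.
\end{itemize}
In particular it holds under \textup{(C)} if $n\ge6$ and, for each $p\in\Gamma$, the matrix $A_n(p)$ is irreducible and has a negative eigenvalue.
\end{theorem}

Part (i) contains the theorem of \cite{COS2} for positive $\Lambda$. The last assertion needs no condition on the Weyl tensor. The next result shows that the dimension range in Theorem \ref{t:main} is optimal, and that the thresholds in (A2) and (A3) are sharp.

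\begin{theorem}\label{t:obs}
Let $n\ge6$, let $g$ be conformally flat near $p$, and let $V$ be a regular positive solution. If $n\ge7$, assume that $A_n(p)$ is positive definite. If $n=6$, assume that $\langle A_n(p)\Lambda,\Lambda\rangle>12\langle V(p),\Lambda\rangle$ for all unit vectors $\Lambda$. Then no sequence of positive solutions with Fowler-type ends at $p$ converges to $V$ locally uniformly on a punctured neighborhood of $p$.
\end{theorem}

We fall short of a complete description in two respects. For $n=3$, and for systems, we do not know whether (I) can fail other than on the round sphere. Also, Theorem \ref{t:obs} does not exclude singular solutions far from every regular one.

The proof has two parts. First we write each end as an infinite chain of bubbles, an idea that goes back to \cite{Sc2} (see also \cite{ADGW}). We show that attaching the ends perturbs the energy by a small function of finitely many variables. A renormalized energy is also used in \cite{CM1}. Second, we find a min--max level that survives this perturbation. For this we use the barycenter method of Bahri and Coron \cite{BC}, which Bahri and Brezis \cite{BB} applied to regular solutions of the scalar equation; see also \cite{CM2}. The mere existence of a regular solution is not enough here, because a degenerate one may disappear under perturbation. We need a level that is not an integer.

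Section \ref{s:pre} fixes notation. Sections \ref{s:lin} and \ref{s:non} contain the gluing construction, and Section \ref{s:low} the min--max argument. The existence theorems are proved in Section \ref{s:proof}, and Theorem \ref{t:obs} in Section \ref{s:obs}.

\section{Preliminaries}\label{s:pre}

\subsection{Fowler-type solutions and bubbles}\label{s:fowler}
Put $x=e^{-t}\theta$, $u=|x|^{-m}v$ and $\omega=|\Sp^{n-1}|$. The equation $-\Delta u=f(u)$ becomes
\[
Pv=f(v),\qquad P=-\partial_t^2-\Delta_\theta+m^2,
\]
on the cylinder $\R\times\Sp^{n-1}$. Its positive scalar solutions that are periodic in $t$ and independent of $\theta$ are the translates of functions $v_\eps$, with $\min v_\eps=\eps\le(\frac{n-2}n)^{m/2}$. The period $T_\eps$ increases strictly to $\infty$ as $\eps\downarrow0$ \cite{MP}. The Fowler solutions are $u_{\eps,R}=|x|^{-m}v_\eps(\log R-\log|x|)$.

Let $U=(2/(1+|x|^2))^m$. By \cite[Proposition 1.1]{DH}, the nonzero nonnegative entire solutions of $-\Delta u=f(u)$ are the translates and rescalings of $U\Lambda$, with $\Lambda\ge0$ a unit vector. On the cylinder they are
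\[
W_a(s,\theta)=\big(\sqrt{1+|b|^2}\cosh(s-\tau)-b\cdot\theta\big)^{-m}\Lambda,\qquad a=(\tau,\Lambda,b)\in\R\times\Sp^{d-1}\times\R^n .
\]
The Euclidean scale of $W_a$ is $\lambda_a=e^{-\tau}(1+|b|^2)^{-1/2}$. We only use positive $\Lambda$, and regard $a$ as a point in an open subset of $\R^{n+d}$. As $s\to\pm\infty$ we have $W_a\sim\alpha_\pm(a)e^{\mp ms}$, where
\begin{equation}\label{e:alpha}
\alpha_\pm(a)=2^m(1+|b|^2)^{-m/2}e^{\pm m\tau}\Lambda,\qquad \int f(W_a)e^{\pm ms}=2m\omega\,\alpha_\pm(a).
\end{equation}
The second formula is Green's identity.

\subsection{The operator}\label{s:op}
Suppose that $A$ is cooperative and $u$ is a positive solution on $M\setminus\Gamma$. Testing the $i$th equation with $\varphi_i^2/u_i$ gives $\langle L\varphi,\varphi\rangle\ge m(m+1)\int|u|^{2/m}|\varphi|^2$ for $\varphi\in C_c^\infty(M\setminus\Gamma;\R^d)$. Points have zero capacity, so $L$ is coercive.

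Under (C), expand $L^{-1}$ in a Neumann series about the diagonal part of $L$. All terms are nonnegative. Hence every entry of the Green matrix $G$ is bounded below by a positive constant, and $G_{ii}$ dominates the Green function of $-\Delta_g+A_{ii}$. In particular, nonzero nonnegative regular solutions are positive.

The system is conformally covariant under $g\mapsto\beta^{2/m}g$, $u\mapsto u/\beta$, $A_n\mapsto\beta^{-2/m}A_n$. If $\beta=1$ on $\Gamma$, this preserves (C), admissibility, energies and Fowler-type ends. When $n\ge6$ we use it to obtain conformal normal coordinates at each $p\in\Gamma$ \cite[Theorem 5.1]{LP}. When $n\le5$ we use ordinary normal coordinates. The operator
\[
\mathcal R=|x|^{m+2}(L+\Delta)|x|^{-m}
\]
has order two on the cylinder, with coefficients $O(e^{-\kappa t})$. Here $\kappa=2$ in cases (A1)--(A3). In case (A4), $\kappa=[n/2]$, since the condition on the Weyl tensor gives $g_{ij}=\delta_{ij}+O(|x|^{[n/2]})$ in these coordinates (see \cite{Br,Sa}).

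In cases (A2) and (A3) we have $\mathcal R=\mathcal R_0+O(e^{-3t})$, where $\mathcal R_0$ is the cylindrical form of
\[
\partial_i(H_{ij}\partial_j)+A_n(p),\qquad H_{ij}=-\tfrac13\mathrm{Weyl}_{ikjl}(p)x^kx^l .
\]

Define numbers $\sigma,\iota_1,\iota_2$ by
\[
\begin{array}{lll}
\text{(A1), (A4):}&\sigma=m<\kappa,&\iota_1=1,\ \iota_2=0,\\
\text{(A2):}&\sigma=m=\kappa=2,&\iota_1=1,\ \iota_2=1,\\
\text{(A3):}&\sigma=\kappa=2<m,&\iota_1=0,\ \iota_2=1 .
\end{array}
\]
For $n\ge6$ let $\gamma_n=(4m\omega)^{-1}\int_{\R^n}U^2$, so that $\gamma_6=\frac13$. On $\Sp^{d-1}$ put
\[
\phi(\Lambda)=\iota_12^m\langle V(p),\Lambda\rangle-\iota_2\gamma_n\langle A_n(p)\Lambda,\Lambda\rangle .
\]
If $p$ is admissible, then $\max\phi>0$. This maximum is attained at exactly one positive vector $\Lambda_*$, which is a nondegenerate critical point.

This needs proof only in case (A2). At a maximum point $\Lambda$ there is a multiplier $\mu$ with $B\Lambda=2V(p)$, where $B=\frac13A_n(p)+\mu I$. Then $\phi(\Lambda)-\phi(\Lambda')=\langle B(\Lambda'-\Lambda),\Lambda'-\Lambda\rangle$, so $B\ge0$. If $B$ were singular, it would have a nonnegative null vector by the Perron--Frobenius theorem. That vector would be orthogonal to $V(p)$, which is impossible. So $B$ is positive definite and cooperative, and the assertion follows.

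\subsection{The energy}
Assume (C), and let $u_+$ be the positive part of $u$, taken entry by entry. Set
\[
J(u)=\tfrac12\langle Lu,u\rangle-\tfrac{m^2}2\int|u_+|^{2^*},\qquad
E(u)=\bigg(\frac{\langle Lu,u\rangle}{S\|u_+\|_{2^*}^2}\bigg)^{n/2}\quad(u_+\ne0).
\]
Then $\max_{s>0}J(su)=J_*E(u)$ with $J_*=\frac m2|\Sp^n|$. The nonzero critical points of $J$ are the regular positive solutions, and on them $E$ equals the energy. We use Struwe's theorem \cite{St} in the following form; see \cite{DHV} for systems on manifolds.
\begin{itemize}
\item[(PS)] A Palais--Smale sequence $u_k$ of $J$ has a subsequence converging weakly to a critical point $u$, such that for some $l\ge0$ and $x_1,\dots,x_l\in M$,
\[
J(u_k)\to J(u)+lJ_*,\qquad |u_{k,+}|^{2^*}dv\rightharpoonup|u_+|^{2^*}dv+|\Sp^n|\sum_{i=1}^l\delta_{x_i}.
\]
The convergence is strong if $l=0$.
\end{itemize}
This remains true if we add to $J$ a compactly supported $C^1$ function of finitely many Fourier coefficients, since such a term and its differential are weakly continuous.

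\subsection{Function spaces}
Fix $q>n$. Let $\varrho(s)=e^{\mu_\pm|s|}$ for $\pm s\ge0$, where $|\mu_\pm|<m$. The space $Y_\varrho$ of $\R^d$-valued functions on the cylinder is defined by the norm
\[
\|h\|=\sup_s\varrho(s)^{-1}\|h\|_{L^q([s-1,s+1]\times\Sp^{n-1})}.
\]
If $h$ is supported in one such slab, the $W^{2,q}$ norm of $P^{-1}h$ on a slab at distance $r$ is at most $Ce^{-mr}\|h\|_{L^q}$. Hence $P^{-1}$ maps $Y_\varrho$ boundedly to the corresponding weighted $W^{2,q}$ space.

\section{Linear analysis}\label{s:lin}

\subsection{One bubble}
Let $\mathcal L_a=I-f'(W_a)P^{-1}$, and let $\mathcal Z_a$ be the span of the derivatives $\partial_aW_a$.

\begin{lemma}\label{l:one}
The range of $\mathcal L_a:Y_\varrho\to Y_\varrho$ is $\mathcal Z_a^\perp=\{h:\int\langle h,Z\rangle=0\text{ for all }Z\in\mathcal Z_a\}$, and $\mathcal L_a$ is an automorphism of $\mathcal Z_a^\perp$.
\end{lemma}

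\begin{proof}
Since $f'(W_a)=O(e^{-2|s|})$, the operator $\mathcal L_a$ is a compact perturbation of the identity. If $\mathcal L_ah=0$, then $\psi=P^{-1}h$ solves $P\psi=f'(W_a)\psi$, and iteration gives $\psi=O(e^{-m|s|})$. So $\psi/|W_a|$ defines a bounded solution $\xi$ of $-\Delta\xi=n\langle\xi,\Lambda\rangle\Lambda$ on $\Sp^n$. Its component along $\Lambda$ is a first spherical harmonic, and its other components are constant. Thus the kernel of $\mathcal L_a$ is $f'(W_a)\mathcal Z_a$. It meets $\mathcal Z_a^\perp$ trivially, because $f'(W_a)>0$. The range lies in $\mathcal Z_a^\perp$ and has the same codimension.
\end{proof}

\subsection{A chain of bubbles}
The limit problem for an end is
\begin{equation}\label{e:lim}
\mathcal L_{a_j}h_j=k_j,\qquad h_j\in\mathcal Z_{a_j}^\perp,\qquad j\ge1,
\end{equation}
where
\begin{align*}
k_1&=f'(W_{a_1})\big(\iota_1V(p)e^{-ms}+\alpha_-(a_2)e^{ms}\big)-\iota_2\mathcal R_0W_{a_1},\\
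k_j&=f'(W_{a_j})\big(\alpha_+(a_{j-1})e^{-ms}+\alpha_-(a_{j+1})e^{ms}\big),\qquad j\ge2 .
\end{align*}
For every Euclidean bubble $W$ with center $\xi$ we have $\int H_{ij}\langle\partial_iW,\partial_jW\rangle=0$. Indeed, with $y=x-\xi$, the integrand is a radial function of $y$ times $\mathrm{Weyl}_{ikjl}\xi^k\xi^ly^iy^j$, and the Weyl tensor is trace free. Together with \eqref{e:alpha}, this gives $\int\langle k_j,\partial_aW_{a_j}\rangle=2m\omega\,\partial_{a_j}\Psi$, where $\Psi$ is the formal sum
\[
\Psi=\lambda_{a_1}^\sigma\phi(\Lambda_1)+\sum_{j\ge1}\langle\alpha_+(a_j),\alpha_-(a_{j+1})\rangle .
\]
By Lemma \ref{l:one}, \eqref{e:lim} is solvable if and only if $\partial_{a_j}\Psi=0$ for all $j$. The solution is then unique.

\begin{lemma}\label{l:chain}
Define $\tau_*$ by $\sigma e^{-\sigma\tau_*}\phi(\Lambda_*)=m4^m$. The constant sequence $a_*=(\tau_*,\Lambda_*,0)$ solves $\partial_{a_j}\Psi=0$ for all $j$. The linearization of these equations at $a_*$ is an isomorphism from the sequences $\dot a_j=(\dot\tau,\dot\Lambda,0)+O(2^{-j})$ onto the sequences that are $O(2^{-j})$.
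\end{lemma}

\begin{proof}
The first assertion is immediate from \eqref{e:alpha}. After division by $4^m$, the linearized equations for $j\ge2$ have left sides
\[
-m^2(\dot\tau_{j+1}-2\dot\tau_j+\dot\tau_{j-1}),\qquad \dot\Lambda_{j+1}-2\dot\Lambda_j+\dot\Lambda_{j-1},\qquad-2m\dot b_j .
\]
For $j=1$ the left sides are
\[
m^2(\dot\tau_1-\dot\tau_2)+m\sigma\dot\tau_1,\qquad
\dot\Lambda_2-\dot\Lambda_1+4^{-m}e^{-\sigma\tau_*}\nabla^2\phi(\Lambda_*)\dot\Lambda_1,\qquad-2m\dot b_1 .
\]
On sequences that are $O(2^{-j})$, the second difference has the bounded inverse $y\mapsto(\sum_{i>j}(i-j)y_i)_{j\ge1}$. So the equations for $j\ge2$ determine $\dot\tau_j-\dot\tau$ and $\dot\Lambda_j-\dot\Lambda$ for all $j\ge1$. The equations for $j=1$ then determine $\dot\tau$ and $\dot\Lambda$.
\end{proof}

\section{Nonlinear analysis}\label{s:non}

In this section $\mathcal K$ is a nonempty set of regular positive solutions, compact in $C^2$. We assume that the points of $\Gamma$ are admissible for every element of $\mathcal K$. We do not assume (C).

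\subsection{Exterior analysis}
Let $\mathcal H_N$ be the span of the first $N$ eigenfunctions of $L$, and let $\pi$ be the $L^2$ projection onto it. Choose $N$ so that the next eigenvalue exceeds $|f'(u)|$ for all $|u|\le1+\sup_{\mathcal K}\|V\|_\infty$. For each $z\in\mathcal H_N$, the problem
\begin{equation}\label{e:ext}
LV-f(V)=e\in\mathcal H_N,\qquad\pi V=z
\end{equation}
then has at most one solution $(V,e)$ with $V$ obeying this bound. Its linearization at a positive solution is invertible on $W^{2,q}\times\mathcal H_N$.

So there is a finite union of balls $\mathcal O\supset\pi\mathcal K$ such that \eqref{e:ext} has a smooth family of solutions $(V_z,e_0(z))$ for $z$ near $\overline{\mathcal O}$. We take $\mathcal O$ so small that $V_z$ is positive and the points of $\Gamma$ remain admissible for $V_z$. Note that $e_0$ is the gradient of $z\mapsto J(V_z)$.

\begin{proposition}\label{p:glue}
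For all small $\eps=(\eps_p)_{p\in\Gamma}$ there are $\psi_\eps\in C^2(\mathcal O)$ and positive functions $u_{\eps,z}$, $z\in\mathcal O$, with Fowler-type ends of necksizes $\eps_p$, such that
\[
Lu_{\eps,z}-f(u_{\eps,z})=e_0(z)+\nabla\psi_\eps(z)\qquad\text{on }M\setminus\Gamma .
\]
As $\eps\to0$, $\psi_\eps\to0$ in $C^2(\mathcal O)$. Also $u_{\eps,z}-V_z\to0$ locally uniformly on $M\setminus\Gamma$, uniformly in $z$.
\end{proposition}

We write the proof for one point $p$. For several points, the unknowns and the interior equations below are repeated at each point, each with its own period. They are coupled only through $V$.

\subsection{Interior analysis}
Put
\[
T=T_\eps,\qquad\delta=e^{-mT},\qquad t_1=mT/\sigma\ge T,\qquad t_j=t_1+(j-1)T .
\]
Divide $\{t\ge t_1/2\}$ into the blocks $I_1=[t_1/2,t_1+T/2]$ and $I_j=[t_j-T/2,t_j+T/2]$, $j\ge2$. Let $\chi_j$ be the indicator function of $I_j$, and $\chi_0$ that of the rest of $M$. Objects with index $j$ are written in the variable $s=t-t_j$.

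The point $s=0$ divides each block into two halves. For a half of length $\ell$, define $\sigma'$ by $\delta=e^{-2\sigma'\ell}$. Thus $\sigma'=\sigma$ on the left half of $I_1$, and $\sigma'=m$ on all other halves. On the corresponding half-line put
\[
\varrho_j=e^{(2\sigma'-m-1/4)|s|},\qquad D_j=\delta\varrho_je^{|s|/4}=e^{-m|s|}e^{-2\sigma'(\ell-|s|)} .
\]
The exponents of $\varrho_j$ lie in $(-m,m)$.

The unknowns are $V\in W^{2,q}(M;\R^d)$, $e\in\mathcal H_N$, the parameters $a_j$, and functions $h_j\in Y_{\varrho_j}$. Let $\zeta$ be a fixed cutoff function equal to one near $p$, and set
\[
w_j=P^{-1}\big[\chi_j(f(W_{a_j})+\delta h_j)\big],\qquad w=\sum_{j\ge1}w_j,\qquad u=V+\zeta|x|^{-m}w,\qquad v=|x|^mu .
\]
We shall solve
\begin{gather}
h_j=\chi_j\delta^{-1}\big[f(v)-f(W_{a_j})-\mathcal Rw\big],\qquad\int\langle h_j,\partial_aW_{a_j}\rangle=0,\qquad j\ge1,\label{e:in}\\
LV=\chi_0\big[f(u)-L(\zeta|x|^{-m}w)\big]+e,\qquad\pi u=z.\label{e:out}
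\end{gather}
These equations imply $Lu-f(u)=e$ on $M\setminus\{p\}$.

\begin{lemma}\label{l:est}
Let the $a_j$ range over a compact set, and let $e$, $V$ and the $h_j$ range over bounded sets, with the entries of $V$ bounded below by a positive constant. For large $T$, $u$ is positive. As $T\to\infty$, the equations \eqref{e:in} and \eqref{e:out} converge to \eqref{e:lim} and \eqref{e:ext}, in $Y_{\varrho_j}\times\R^{n+d}$ and $L^q\times\mathcal H_N$ respectively. The convergence is uniform in $j$ and in the unknowns, and it holds with two derivatives in the unknowns.
\end{lemma}

\begin{proof}
Bounds on $w_j$ are understood in $W^{2,q}$ of unit slabs, and bounds on $\mathcal Rw$ in $L^q$ of unit slabs. We have
\[
w_j-W_{a_j}=\delta P^{-1}(\chi_jh_j)-P^{-1}\big[(1-\chi_j)f(W_{a_j})\big],\qquad f(W_{a_j})=O(e^{-(m+2)|s|}).
\]
On $I_j$ the first term is $O(\delta\varrho_j)$ and the second is $O(e^{-T}D_j)$. The decay of $P^{-1}$ also gives
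\begin{equation}\label{e:wj}
w_j=W_{a_j}+O(e^{-T/8}e^{-m|s|})\qquad\text{on the whole cylinder.}
\end{equation}
So every $w_j$ is positive, and the entries of $v$ are comparable to $e^{-m|s|}$ on $I_j$.

On $I_j$, a term $w_i$ with $i\ne j$ is $O(\delta^{|i-j|-1}D_j)$, and $|x|^mV=O(\delta^{j-1}D_j)$. Therefore
\[
|v-W_{a_j}|\le CD_j,\qquad\delta^{-1}|f(v)-f(W_{a_j})|\le C\delta^{-1}e^{-2|s|}D_j=C\varrho_je^{-7|s|/4}.
\]
For bounded $s$, \eqref{e:wj} shows that $\delta^{-1}(v-W_{a_j})$ converges uniformly to
\[
P^{-1}h_j+\alpha_+(a_{j-1})e^{-ms}+\alpha_-(a_{j+1})e^{ms}.
\]
When $j=1$, the vector $\alpha_+(a_0)$ is to be read as $\iota_1V(p)$. Because of the factor $e^{-7|s|/4}$, this local convergence gives convergence of $\chi_j\delta^{-1}[f(v)-f(W_{a_j})]$ in $Y_{\varrho_j}$.

Next, $\mathcal Rw=O(e^{-\kappa t}e^{-m|s|})$ on $I_j$, and $\delta=e^{-\sigma t_1}$. Hence
\begin{equation}\label{e:R}
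\frac{|\mathcal Rw|}{\delta\varrho_j}\le C
\begin{cases}
e^{-2(\kappa-\sigma)(\ell-|s|)}e^{-7|s|/4}&\text{on the left half of }I_1,\\
e^{-(\kappa-\sigma)t_1}e^{-2s}&\text{on the right half of }I_1,\\
e^{-(2j-3)T}&\text{on }I_j,\ j\ge2 .
\end{cases}
\end{equation}
It follows in the same way that $\chi_j\delta^{-1}\mathcal Rw$ tends to $\iota_2\mathcal R_0W_{a_1}$ for $j=1$, and to zero for $j\ge2$.

Outside the blocks, $Pw=0$ and $\kappa\ge2$. So both $\zeta|x|^{-m}w$ and $L(\zeta|x|^{-m}w)$ are $O(e^{-mt_1}|x|^{-2m})$ there. This bound is at most a constant for $|x|\ge e^{-t_1/2}$, and it tends to zero in $L^q$ of that region. Inside the blocks $w=O(1)$, so $u-V\to0$ in $L^1(M)$. This proves the convergence of \eqref{e:out}.

Finally, differentiation in the unknowns preserves all these bounds. Indeed, the derivatives of $W_a$ are $O(e^{-m|s|})$, and those of $v-W_{a_j}$ are $O(D_j)$. Along the segment from $W_{a_j}$ to $v$, the $l$th derivative of $f$ is $O(e^{-(m+2-lm)|s|})$. Thus the derivatives of the equations up to order three are uniformly bounded. Interpolation gives convergence with two derivatives.
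\end{proof}

\subsection{Gluing}
\begin{proof}[Proof of Proposition \ref{p:glue}]
\emph{Step 1: the periodic configuration.} Consider \eqref{e:in} with blocks of length $T$ indexed by $j\in\Z$, and with $V=0$ and $\mathcal R=0$. Take $a_j=a=(\tau,\Lambda,0)$ and $h_j=h$ for all $j$, where $h$ is a scalar function of $s$ times $\Lambda$. Add a term $c\,f'(W_a)\partial_\tau W_a$ to the right side of the first equation.

By Lemma \ref{l:one}, the limit problem is a uniquely solvable linear problem for $(h,c)$. By the estimates of Lemma \ref{l:est} and the implicit function theorem, for large $T$ there is a solution $(h^T(a),c)$, which converges in $C^2$ as a function of $a$. The corresponding $v$ is $T$-periodic and satisfies
\[
Pv-f(v)=\delta c\,f'(W_a)\partial_\tau W_a\qquad\text{on each block.}
\]
Multiply by $\partial_tv$ and integrate over a block. The left side gives zero. By \eqref{e:wj}, the integral of $\langle f'(W_a)\partial_\tau W_a,\partial_tv\rangle$ is negative. Hence $c=0$.

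By \eqref{e:wj}, the least period of $v$ is $T$. So $v=\Lambda v_\eps(t-\bar\tau)$, where $\bar\tau$ is a smooth real-valued function of $\tau$.

\emph{Step 2: solving the equations.} Write
\[
a_j=a_\infty+a_j'\quad(j\ge1),\qquad h_j=h^T(a_\infty)+h_j'\quad(j\ge2),\qquad a_\infty=(\tau_\infty,\Lambda_\infty,0).
\]
The unknowns are now $V,e,a_\infty,h_1$ and the sequences $a_j',h_j'$. We measure these sequences, and the sequence of equations \eqref{e:in}, in supremum norms with weight $2^j$.

We claim that the equations converge in $C^1$ in these norms. For $j\le2$ and for \eqref{e:out}, this is Lemma \ref{l:est}. For $j\ge3$, subtract the $j$th equation of the periodic configuration with parameter $a_\infty$, which holds exactly. The difference has four kinds of contributions.
\begin{itemize}
\item Blocks $i\ge2$ with $|i-j|\le1$ contribute a mean value of first derivatives applied to $(a_i',h_i')$. By Lemma \ref{l:est}, this converges in $C^1$ after multiplication by $2^j$.
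\item Blocks $i\ge2$ with $|i-j|\ge2$ contribute $O(\delta^{|i-j|-1}2^{-i})$.
\item The function $V$ and the blocks $i\le1$ of either configuration contribute $O(\delta^{j-2})$.
\item The term $\mathcal Rw$ contributes $O(e^{-(2j-3)T})$, by \eqref{e:R}.
\end{itemize}
The last three kinds, multiplied by $2^j$, tend to zero uniformly together with their first derivatives. The claim follows.

The limit system has the solution $V=V_z$, $e=e_0(z)$, $a_\infty=a_*$, $a_j'=0$, $h_j'=0$, with $h_1$ given by \eqref{e:lim}. This solution depends smoothly on $z$. Its linearization is invertible: one solves first \eqref{e:ext}, then for the parameters by Lemma \ref{l:chain}, and then for the $h_j$ by Lemma \ref{l:one}.

The implicit function theorem, applied uniformly on $\overline{\mathcal O}$, gives a unique nearby solution for large $T$. It converges in $C^1$ as a function of $z$. In particular $e=e_\eps(z)\to e_0(z)$ in $C^1$. Moreover,
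\begin{equation}\label{e:asym}
v=\Lambda_\infty v_\eps(t-\bar\tau)+O(2^{-j})\qquad\text{in }C^1(I_j),
\end{equation}
and this expansion may be differentiated in $z$. So $u_{\eps,z}=u$ has a Fowler-type end of necksize $\eps$.

\emph{Step 3: $e_\eps$ is a gradient.} Let $J_l(z)$ be the integral defining $J(u_{\eps,z})$, taken over $M_l=M\setminus\{|x|<e^{-lT}\}$. Let a dot denote a derivative in $z$. Then
\[
\dot J_l=\int_{M_l}\langle e_\eps,\dot u\rangle+\int_{\partial M_l}\langle\partial_\nu u,\dot u\rangle .
\]
As $l\to\infty$, the first term tends to $\langle e_\eps,\dot z\rangle_{L^2}$, because $\pi u=z$. By \eqref{e:asym} and $\langle\Lambda_\infty,\dot\Lambda_\infty\rangle=0$, the second term tends to
\[
-\omega\big[(v_\eps'+mv_\eps)v_\eps'\big](-\bar\tau)\,\dot{\bar\tau}.
\]
This is the derivative of a function of $\bar\tau(z)$. Both limits are uniform in $z$. Thus $\langle e_\eps,dz\rangle$ is a uniform limit of exact forms, and so it is exact.

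Write $e_\eps-e_0=\nabla\psi_\eps$, with $\psi_\eps$ vanishing at one point of each component of $\mathcal O$. Then $\psi_\eps\to0$ in $C^2$.
\end{proof}

\section{Regular solutions in low dimensions}\label{s:low}

Throughout this section $3\le n\le5$ and (C) holds.

\subsection{An a priori estimate}
The next lemma is a version of the principle, due to Druet \cite{Dr2}, that in these dimensions blow-up forces the weak limit to vanish. We need it for systems with a source term.

\begin{lemma}\label{l:apriori}
Let $u_k\ge0$ be $C^2$ solutions of $Lu_k=f(u_k)+e_k$, with $e_k\to0$ in $C^1$ and $|u_k|\ge c>0$. Then $u_k$ is uniformly bounded.
\end{lemma}

\begin{proof}
Suppose that $\max|u_k|=|u_k(x_k)|=(2/\lambda)^m$ with $\lambda=\lambda_k\to0$. Along a subsequence,
\[
v_k(y)=\lambda^mu_k(\exp_{x_k}\lambda y)\to U\Lambda\quad\text{in }C^2_{\rm loc},\qquad|v_k|\le2^m .
\]
Let $R=R_k$ be the largest radius such that $|v_k|\le2U$ on $B_R$. Then $R\to\infty$. Since $|v_k|\ge c\lambda^m$, we also have $\lambda R^2\le C$. By elliptic estimates,
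\[
-\Delta v_k=f(v_k)+O(\lambda^2U)\qquad\text{on }B_{R/2}.
\]
Along a subsequence,
\[
\tilde v_k(y)=R^{2m}v_k(Ry)\to2^m|y|^{-2m}\Lambda+H(y)\quad\text{in }C^1_{\rm loc}(B_1\setminus\{0\}),
\]
where $H$ is harmonic in $B_1$.

Apply on $B_{R/2}$ the Pohozaev identity, and also Green's identity for each pair of entries of $v_k$. The interior error terms are $O(\lambda^2\int_{B_R}U^2)$. This is $o(R^{-2m})$, because $n\le5$ and $\lambda R^2\le C$. After multiplication by $R^{2m}$, the boundary terms converge to nonzero multiples of $\langle\Lambda,H(0)\rangle$ and of $\Lambda_iH_j(0)-\Lambda_jH_i(0)$. Hence $H(0)=0$.

Now use $u_k=Gf(u_k)+o(1)$ and the lower bounds for $G$. The integral over a large fixed ball in the variable $y$ accounts for the term $2^m|y|^{-2m}\Lambda$, and all other contributions are nonnegative. So, entry by entry,
\[
H\ge c\limsup_k\int_{R/8<|y|<8R}f(v_k)\ge0\qquad\text{in }B_1 .
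\]
Thus $H\equiv0$, and these integrals tend to zero. Since $v_k$ is bounded, $\int|v_k|^{2^*}$ over the same annuli also tends to zero.

The small energy regularity estimate then gives $R^m|v_k|\to0$ uniformly on $\{R/6\le|y|\le6R\}$. There $\tilde v_k$ solves a linear system whose potential and source tend to zero. Apply Harnack's inequality to the sum of its entries. It follows that $\tilde v_k$ converges on $\{1/4\le|y|\le4\}$ to a harmonic function, which must be $2^m|y|^{-2m}\Lambda$. So $|v_k|=(1+o(1))U$ on $\partial B_R$. This contradicts the choice of $R$.
\end{proof}

\subsection{Min--max levels}
Homology is taken with coefficients in $\Z_2$. Let $\mathcal B_k$ be the space of probability measures $\sum_{i=1}^k\alpha_i\delta_{x_i}$ on $M$. It is a compact polyhedron, and $\mathcal B_k\setminus\mathcal B_{k-1}$ is a connected manifold of dimension $(n+1)k-1$. Since $\mathcal B_{k-1}$ has codimension $n+1$, there is a fundamental class $[\mathcal B_k]$.

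Let $\Lambda_0=d^{-1/2}(1,\dots,1)$ and $L_0=-\Delta_g+\langle A\Lambda_0,\Lambda_0\rangle$. This scalar operator is coercive. Define
\[
U_{x,\lambda}=\Big(\frac{2\lambda}{\lambda^2+\dist(x,\cdot)^2}\Big)^m,\qquad
\varphi_{x,\lambda}=L_0^{-1}f(U_{x,\lambda}),\qquad
Z_{k,\lambda}\Big(\sum\alpha_i\delta_{x_i}\Big)=\sum\alpha_i\varphi_{x_i,\lambda}\Lambda_0 .
\]
With $k$ understood from the context, let $\mu_u=k|u_+|^{2^*}dv/\int|u_+|^{2^*}$. The following estimates are of the type introduced in \cite{BC,BB}.

\begin{lemma}\label{l:test}
Let $\gamma=m+\frac14$.
\begin{itemize}
\item[(i)] $E\circ Z_{k,\lambda}\le k(1+C\lambda^\gamma)$, with $C$ independent of $k$.
\item[(ii)] Fix $k$. If $\lambda\to0$ and $E(u)\to k$ along a sequence $u=Z_{k,\lambda}(\sum\alpha_i\delta_{x_i})$, then $\alpha_i\to1/k$ and $\mu_u-\sum\delta_{x_i}\rightharpoonup0$.
\item[(iii)] If $k$ is large and $\lambda=k^{-1/m}$, then $E\circ Z_{k+1,\lambda}<k+1$.
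\end{itemize}
\end{lemma}

\begin{proof}
Since $\gamma<\min(2,n-2)$, the Green function of $L_0$ is $(2m\omega)^{-1}r^{-2m}(1+O(r^\gamma))$, where $r$ is the distance. It is also comparable to $r^{-2m}$ on all of $M$. Hence $\varphi_{x,\lambda}$ is comparable to $U_{x,\lambda}$, and
\[
\varphi_{x,\lambda}=U_{x,\lambda}\big(1+O((\lambda+\dist(x,\cdot))^\gamma)\big).
\]
Write $\varphi=\sum\alpha_i\varphi_i$, $\theta_i=\alpha_i\varphi_i/\varphi$ and $\rho_i=L_0\varphi_i/\varphi_i$. The measure $\nu_i=(\rho_i/S)^{n/2}dv$ has mass $1+O(\lambda^\gamma)$. Since $L_0\varphi=\varphi\sum\theta_i\rho_i$, the inequalities of H\"older and Jensen give
\[
E(\varphi\Lambda_0)\le\sum_i\int\theta_i\,d\nu_i .
\]
This proves (i).

In (ii), each integral on the right tends to one. Since $\theta_i+\theta_j\le1$, this forces $\dist(x_i,x_j)/\lambda\to\infty$ for $i\ne j$. The bubbles are then asymptotically orthogonal, and
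\[
E=\Big(\sum\alpha_i^2\Big)^{n/2}\Big(\sum\alpha_i^{2^*}\Big)^{-m}+o(1).
\]
The main term equals $k$ only for equal weights, and (ii) follows.

In (iii), at least $k/2$ indices satisfy $\alpha_i\le2/k$. On $B_\lambda(x_i)$ we have $\varphi_i\le C\lambda^{-m}$, while $\varphi_j\ge c\lambda^m$ everywhere. So for these indices $1-\theta_i\ge ck\lambda^{2m}=c/k$ on $B_\lambda(x_i)$, and this ball has $\nu_i$-measure at least $c$. Therefore $E\le k+1+Ck\lambda^\gamma-c$. Finally, $k\lambda^\gamma\to0$.
\end{proof}

Set $c_0=\inf E=(Y(g,A)/S)^{n/2}\in(0,1]$. For $k\ge1$ let
\[
c_k=c_k(A)=\inf\big\{c>k:\ (Z_{k,\lambda})_*[\mathcal B_k]=0\text{ in }H_*(\{E<c\})\text{ for small }\lambda\big\}.
\]
By (i), this class does not depend on $\lambda$ once $\lambda$ is small. The cone over $\mathcal B_k$ with a fixed vertex lies in $\mathcal B_{k+1}$, so $k\le c_k\le k+1$. For large $k$, first increase $\lambda$ to $k^{-1/m}$, using (i), and then take the cone, using (iii). This shows that
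\begin{equation}\label{e:large}
c_k<k+1\qquad\text{for large }k .
\end{equation}

\begin{lemma}\label{l:cut}
Let $k\ge1$ and $t\ge0$, and suppose that $c_{k-1}(A)=k=c_k(A+tI)$. Then $t=0$ and \textup{(II)} holds.
\end{lemma}

\begin{proof}
Fix $x_0\in M$ and a small $\rho>0$. Let $\varpi:M\to\Sp^n$ be a Lipschitz map that collapses $M\setminus B_\rho(x_0)$ to a point $*$ and is a homeomorphism from $B_\rho(x_0)$ onto $\Sp^n\setminus\{*\}$.

Give the measures of mass $k$ on $\Sp^n$ the Wasserstein distance. The sums of $k$ unit atoms form the symmetric product $X=SP^k(\Sp^n)$, which is a compact polyhedron. So for some $\eta=\eta(k,n)>0$ there is a retraction $r$ of the $\eta$-neighborhood of $X$ onto $X$. By the Dold--Thom theorem \cite{DT}, there is a class $o\in H^n(X)$ that restricts to the generator on $\{\delta_y+(k-1)\delta_*\}\cong\Sp^n$. Put
\[
\mathcal A=\{E<k\},\qquad\mathcal N=\{u:\dist(\varpi_*\mu_u,X)<\eta\},\qquad Z=Z_{k,\lambda}.
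\]
By Lemma \ref{l:test}, $Z$ maps into $\mathcal A\cup\mathcal N$ for small $\lambda$.

\emph{Step 1: $Z_*[\mathcal B_k]\ne0$ in $H_*(\mathcal A\cup\mathcal N)$ for small $\lambda$.} This is the cap product argument of \cite{BC}. By excision, $H_*(\mathcal A\cup\mathcal N,\mathcal A)=H_*(\mathcal N,\mathcal N\cap\mathcal A)$. On this group we may take the cap product with the pullback of $o$ under $u\mapsto r(\varpi_*\mu_u)$.

By Lemma \ref{l:test}, the compact set $\{E\circ Z\ge k\}$ has a neighborhood in $\mathcal B_k\setminus\mathcal B_{k-1}$ on which $r(\varpi_*\mu_Z)$ is close to the map
\[
\textstyle\sum\alpha_i\delta_{x_i}\mapsto\sum\delta_{\varpi(x_i)} .
\]
The two maps are therefore homotopic there. The elements of $X$ with no atom at $\varpi(x_0)$ form the contractible space $SP^k(\R^n)$. So the pullback of $o$ to $\mathcal B_k\setminus\mathcal B_{k-1}$ is supported on the connected submanifold of measures with an atom at $x_0$. It is the generator on a transversal disk, so it is the Poincar\'e dual of this submanifold.

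The closure of this submanifold is the cone over $\mathcal B_{k-1}$ with vertex $\delta_{x_0}$. Hence the cap product of $Z_*[\mathcal B_k]$ is the image under $Z$ of that cone. If $Z_*[\mathcal B_k]$ vanished, so would this relative class, and so would its boundary $Z_*[\mathcal B_{k-1}]\in H_*(\mathcal A)$. For $k=1$ the cone is a point, and we would get $\mathcal A\ne\emptyset$. In either case $c_{k-1}<k$, contrary to the hypothesis.

\emph{Step 2: a localized Palais--Smale sequence.} Let $E'\ge E$ be the functional of $A+tI$. We work on the unit sphere of $H^1$. The test families of $A$ and $A+tI$ differ by $o(1)$ in $H^1$ as $\lambda\to0$, so we may use $Z$ for both. Let $F$ be the complement of $\mathcal A\cup\mathcal N$. We claim that $E'$ has a Palais--Smale sequence at level $k$ whose distance to $F$ tends to zero (compare \cite{Gh}).

Otherwise, for every small $\beta>0$, the deformation lemma gives $\beta'>0$ and a deformation with three properties. It does not increase $E'$. It moves points by less than $\beta$. It sends the points of $\{E'<k+\beta'\}$ that lie within $\beta$ of $F$ into $\{E'<k\}$. It therefore sends all of $\{E'<k+\beta'\}$ into $\mathcal A\cup\mathcal N$.

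For small $\lambda$, the cycle $Z$ bounds in $\{E'<k+\beta'\}$, because $c_k(A+tI)=k$. Its points with $E'<k$ stay in $\mathcal A$ during the deformation. Its other points are at a fixed distance from $F$, by Lemma \ref{l:test}(ii), so they stay outside $F$ when $\beta$ is small. Thus $Z$ bounds in $\mathcal A\cup\mathcal N$, contradicting Step 1.

\emph{Step 3.} Apply (PS) to this sequence, suitably rescaled. Its weak limit $V$ has energy $k-l$ for an integer $l\ge0$. The limit of $\varpi_*\mu_u$ is at distance at least $\eta$ from $X$. So
\[
\int_{B_\rho(x_0)}|V|^{2^*}\ge c(k,n)>0 .
\]
In particular $V\ne0$. If $t>0$, then $\lim E<\lim E'=k$ along the sequence, which is impossible since $E\ge k$ on $F$. Hence $t=0$. Letting $\rho\to0$ gives (II).
\end{proof}

\begin{lemma}\label{l:strict}
If $n\in\{4,5\}$ and $A_n$ is positive definite at some point, then $c_k>k$ for all $k\ge1$.
\end{lemma}

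\begin{proof}
Choose distinct points $x_1,\dots,x_k$ where $A_n>0$, and small disjoint balls $B_i=B_r(x_i)$. Let $B_i'=B_{r/2}(x_i)$ and $Q(u)=S^{-1}\langle Lu,u\rangle$.

Druet \cite{Dr1} proved that if $R_g(x)<n(n-1)K$, then domains in a small ball about $x$ satisfy the isoperimetric inequality of the space form of curvature $K$. By symmetrization of $|\varphi|$ and the conformal invariance of the Sobolev inequality, for small $r$ we get
\begin{equation}\label{e:locsob}
Q(\varphi)\ge\|\varphi\|_{2^*}^2+c\|\varphi\|_2^2\qquad\text{for }\varphi\in H_0^1(B_i;\R^d).
\end{equation}

Take a partition of unity $\rho_1,\dots,\rho_k$ with $\rho_i=1$ on $B_i$. Take cutoff functions $\zeta_i\in C_c^\infty(B_i)$ equal to one on $B_i'$. Define
\[
\Theta(u)=\Big(\Big(\int\zeta_i\exp_{x_i}^{-1}d\mu_u\Big)_{i\le k},\Big(\int\rho_i\,d\mu_u-1\Big)_{i<k}\Big),\qquad
\vartheta(u)=\int\dist(\cdot,\{x_1,\dots,x_k\})\,d\mu_u .
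\]
The map $\Theta$ takes values in $\R^{(n+1)k-1}$. We claim that for some arbitrarily small $\vartheta_0>0$,
\begin{equation}\label{e:link}
c':=\inf\{E(u):\Theta(u)=0,\ \vartheta(u)=\vartheta_0\}>k .
\end{equation}

Assume this for the moment. Inside $\{E<c'\}$, the set $\{\Theta=0,\ \vartheta<\vartheta_0\}$ is open and closed in $\{\Theta=0\}$. So the degree modulo two of $\Theta$ near this set defines a cohomology class on $\{E<c'\}$.

As $\lambda\to0$, the zeros of $\Theta\circ Z_{k,\lambda}$ with $\vartheta<\vartheta_0$ have one atom in each $B_i'$, and they converge to $\frac1k\sum\delta_{x_i}$. Near that point, $\mu_{Z_{k,\lambda}}$ converges uniformly to $k\sum\alpha_i^{2^*}\delta_{y_i}/\sum\alpha_i^{2^*}$, where the $y_i$ are the atoms. So $\Theta\circ Z_{k,\lambda}$ converges to a local homeomorphism. The class therefore takes the value one on $Z_{k,\lambda}$, and $c_k\ge c'>k$.

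It remains to prove \eqref{e:link}. Replacing $u$ by $u_+$ does not increase $Q$. So we may take $u\ge0$ with $\int|u|^{2^*}=k$, and then $E>k$ is equivalent to $Q>k$.

Suppose that \eqref{e:link} fails for a small $\vartheta_0$, and take a sequence on that set with $Q\le k+o(1)$. It cannot tend to zero in $L^2$. If it did, by \cite{Li} the measures $\mu_u$ would converge to a sum of atoms with masses $\nu_j$ satisfying $\sum\nu_j^{2/2^*}\le k=\sum\nu_j$. The constraints give $\nu_j\le1$, so all $\nu_j$ would equal one. Then $\Theta=0$ would place the atoms at the $x_i$, and $\vartheta$ would tend to zero.

Consequently, if \eqref{e:link} fails for all small $\vartheta_0$, there is a sequence with
\begin{equation}\label{e:contra}
\Theta(u)=0,\qquad\vartheta(u)\to0,\qquad s:=\|u\|_2\to0,\qquad Q(u)\le k+o(s^2).
\end{equation}
Take smooth functions with $\xi_0^2+\sum\xi_i^2=1$, where $\xi_i$ is supported in $B_i'$ and equals one near $x_i$. Then $Q(u)\ge Q(\xi_0u)+\sum Q(\xi_iu)-Cs^2$. Since $\mu_u$ concentrates at the $x_i$,
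\[
\|\xi_iu\|_{2^*}^{2^*}\ge1-C\int\xi_0^2|u|^{2^*}\ge1-o(Q(\xi_0u)).
\]
With \eqref{e:locsob} and \eqref{e:contra}, this gives $Q(\xi_0u)=O(s^2)$.

Now split $u=u'+u''$, where $u'=\sum u_i'$ with $u_i'\in H_0^1(B_i)$, and $Lu''=0$ in each $B_i$. This splitting is orthogonal for $Q$, and $Q(u'')\le Q(\xi_0u)=O(s^2)$. So $|u''|\le Cs$ on each $B_i'$, and $u'$ is $O(s)$ in $L^{2^*}$ outside these balls. Hence
\[
1=\int\rho_i|u|^{2^*}\le\|u_i'\|_{2^*}^{2^*}+Cs\int|u'|^{2^*-1}+Cs^{2^*}.
\]

We check that $\int|u'|^{2^*-1}=o(s)$. For $n=5$, H\"older's inequality bounds this integral by $C\|u'\|_2^{3/2}$. For $n=4$, the functions $|u_i'|$ form a concentrating extremizing sequence for the Sobolev inequality. By \cite{Li}, after rescaling they converge in $L^4(\R^4)$ to a bubble. Call the rescaled functions $\tilde u$. Then $\|\tilde u\|_2\to\infty$, since $U\notin L^2(\R^4)$. For every $R$,
\[
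\int\tilde u^3\le C_R+\|\tilde u\|_{L^4(|y|>R)}^2\|\tilde u\|_2 .
\]
So the scale invariant ratio $\int\tilde u^3/\|\tilde u\|_2$ tends to zero, as required.

Therefore $\|u_i'\|_{2^*}^2\ge1-o(s^2)$. By \eqref{e:locsob},
\[
Q(u)\ge k-o(s^2)+c\|u'\|_2^2+Q(u'')\ge k+cs^2 .
\]
This contradicts \eqref{e:contra}.
\end{proof}

\section{Proof of the existence theorems}\label{s:proof}

We keep the notation $c_0=\inf E$ in all dimensions.

\begin{proposition}\label{p:persist}
Assume \textup{(C)}. Let either $\bar c=c_0<1$, or $n\le5$ and $\bar c=c_k\in(k,k+1)$. Let $\mathcal K$ be the set of regular positive solutions with energy in $\{\bar c,\bar c-1,\bar c-2,\dots\}$. Then $\mathcal K$ is nonempty and compact. If the points of $\Gamma$ are admissible for every element of $\mathcal K$, the conclusion of \textup{(I)} holds for $\Gamma$.
\end{proposition}

\begin{proof}
We begin with a compactness statement. Let $u_i$ be bounded in $H^1$ and solve $Lu_i=f(u_{i,+})+e_i$, with $e_i\to0$ in $C^1$. Suppose that $J(u_i)/J_*$ tends to an element of $\{\bar c,\bar c-1,\dots\}$. Then a subsequence converges in $C^2$ to an element of $\mathcal K$.

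Indeed, $\bar c$ is not an integer, so by (PS) the weak limit is nonzero and lies in $\mathcal K$. If $\bar c<1$, the convergence is strong in $H^1$, hence in $C^2$ by the Brezis--Kato estimate. If $n\le5$, the representation $u_i=Gf(u_{i,+})+o(1)$ bounds all entries of $u_i$ below by a positive constant, and Lemma \ref{l:apriori} applies. In particular, $\mathcal K$ is compact.

The number $\bar c$ is either $\inf E$, or the infimum of $\max E$ over all chains with boundary $Z_{k,\lambda}$. Here $\lambda$ is fixed so small that $\max E\circ Z_{k,\lambda}<\bar c$. In both cases there is a Palais--Smale sequence at level $\bar c$. So $\mathcal K\ne\emptyset$, by (PS).

Apply Section \ref{s:non} to $\mathcal K$. Take $\eta\in C_c^\infty(\mathcal O)$ equal to one near $\pi\mathcal K$, and set
\[
J_\eps(u)=J(u)+(\eta\psi_\eps)(\pi u),\qquad E_\eps(u)=J_*^{-1}\max_{s>0}J_\eps(su).
\]
Since $\eta\psi_\eps\to0$ in $C^2$, we have $E_\eps-E\to0$ uniformly. On $\{E<\bar c+2\}$, the maximum in $s$ is unique and nondegenerate for small $\eps$. So $E_\eps$ is $C^1$ there, and its Palais--Smale sequences give Palais--Smale sequences of $J_\eps$.

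The same minimization or min--max, applied to $E_\eps$, gives such a sequence at a level $\bar c_\eps\to\bar c$. By (PS), its weak limit $u_\eps$ is a critical point of $J_\eps$ with $J_\eps(u_\eps)/J_*\in\{\bar c_\eps,\bar c_\eps-1,\dots\}$. The functions $u_\eps$ are bounded in $H^1$, and
\[
Lu_\eps-f(u_{\eps,+})=-\nabla(\eta\psi_\eps)(\pi u_\eps)\in\mathcal H_N .
\]
By the compactness statement, $u_\eps$ approaches $\mathcal K$ in $C^2$. So for small $\eps$ it is positive, and $\eta=1$ near $z=\pi u_\eps$. Uniqueness in \eqref{e:ext} gives $u_\eps=V_z$ and $e_0(z)+\nabla\psi_\eps(z)=0$.

By Proposition \ref{p:glue}, $u_{\eps,z}$ solves \eqref{S} and has the required properties. It is smooth on $M\setminus\Gamma$ by elliptic regularity.
\end{proof}

We also use Aubin's theorem \cite{Au}: if $n\ge4$ and a scalar potential is below $\frac{n-2}{4(n-1)}R_g$ at some point, then its Sobolev quotient has infimum less than $S$. Apply it to maps $\varphi\Lambda$ with $\Lambda$ constant. It shows that $Y(g,A)<S$ whenever $n\ge4$ and $A_n$ has a negative eigenvalue somewhere.

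\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:large}, there is a least $k\ge0$ with $c_k<k+1$. If $k=0$ or $c_k>k$, Proposition \ref{p:persist} gives (I). Otherwise
\begin{equation}\label{e:exc}
k\ge1\qquad\text{and}\qquad c_{k-1}=c_k=k,
\end{equation}
and Lemma \ref{l:cut} gives (II).

In case (b) we have $k=0$. In case (a), a negative eigenvalue reduces us to (b). A positive least eigenvalue excludes \eqref{e:exc}, by Lemma \ref{l:strict}. Finally, Lemma \ref{l:cut} shows that for each $k$ at most one of the potentials $A+tI$ satisfies \eqref{e:exc}. This proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:scalar}]
Coercivity is necessary by Section \ref{s:op}. Assume it. If $A_n\not\equiv0$, apply Theorem \ref{t:main}(a). If $A_n\equiv0$ and $(M,g)$ is not conformal to the round sphere, then $Y(g,A)<S$ by \cite{Sc1}, and Theorem \ref{t:main}(b) applies. On the round sphere with $A_n\equiv0$, solutions exist exactly when $\#\Gamma\ge2$ \cite{CGS,Sc2,MP}, and their ends are of Fowler type \cite{KMPS}.
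\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}]
For (i), take $\mathcal K=\{V\}$ in Section \ref{s:non}. Nondegeneracy of $V$ means that $De_0(\pi V)$ is invertible. So $e_0+\nabla\psi_\eps$ has a zero that tends to $\pi V$, and Proposition \ref{p:glue} applies.

Part (ii) is Proposition \ref{p:persist} with $\bar c=c_0$. In the last assertion, $Y(g,A)<S$ by Aubin's theorem. Condition (A2) or (A3) holds by the Perron--Frobenius theorem.
\end{proof}

\section{High dimensions: an obstruction}\label{s:obs}

\begin{proof}[Proof of Theorem \ref{t:obs}]
After a conformal change with factor one at $p$, the metric is Euclidean near $p=0$, and $A=A_n$ there. Suppose that $u_k$ is a sequence as in the statement. Fix a small $r>0$. Constants below do not depend on $r$, and $o(\cdot)$ refers to $k\to\infty$.

By the implicit function theorem there are smooth solutions $V_k\to V$ on $\overline{B_r}$ with $V_k=u_k$ on $\partial B_r$. Put
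\[
w=u_k-V_k,\qquad N=f(u_k)-f(V_k)-f'(V_k)w,\qquad\mu=\int_{B_r}|N|,\qquad X=\int_{B_r}|w|^2>0 .
\]
Since $u_k=O(|x|^{-m})$ for each $k$, the equation holds across the origin in the sense of distributions. In particular,
\[
\int_{B_r}f(u_k)=\int_{B_r}Au_k-\int_{\partial B_r}\partial_ru_k .
\]
This identity bounds $u_k$ in $L^{2^*-1}$. So $u_k\to V$ in $L^1$, and then $\int f(u_k)\to\int f(V)$. By positivity, $f(u_k)\to f(V)$ in $L^1$. Hence $\mu\to0$.

The function $w$ solves $(-\Delta+A-f'(V_k))w=N$ with zero boundary values. Green's function estimates give
\[
\int_{B_r}|w|\le Cr^2\mu,\qquad\int_{\partial B_r}|\partial_rw|\le C\mu,\qquad|\{|w|>s\}|\le C(\mu/s)^{\frac n{n-2}}.
\]
The last estimate shows that $\int_{\{|w|\le K\}}|w|^2=o(\mu)$ for each fixed $K$.

We have $|N|\le C\min(|w|^2,|w|^{2^*-1})$. If $n\ge7$, then $\mu\le o(\mu)+CK^{2^*-3}X$ with $2^*<3$, so $\mu=o(X)$. If $n=6$, then $\mu\le CX$ and $N=6|w|w+O(|w|)$.

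Set $\tilde A=A+\frac12x\cdot\nabla A$ and
\[
\mathcal P(\rho,u)=\int_{\partial B_\rho}\Big(m\langle u,\partial_ru\rangle+\rho|\partial_ru|^2-\frac\rho2|\nabla u|^2+\frac{\rho m^2}2|u|^{2^*}-\frac\rho2\langle Au,u\rangle\Big).
\]
The Pohozaev identity is
\[
\mathcal P(r,u)+\int_{B_r}\langle\tilde Au,u\rangle=\lim_{\rho\to0}\mathcal P(\rho,u).
\]
The right side is zero for $V_k$. For $u_k$ it equals $-\frac12\omega m^2\eps^2(1-\eps^{2/m})<0$, where $\eps$ is the necksize.

On $\partial B_r$ we have $w=0$ and $\partial_rw\to0$ uniformly. Also $\int_{\partial B_r}\partial_rw=-\int N+O(r^2\mu)$. Therefore
\[
\mathcal P(r,u_k)-\mathcal P(r,V_k)=-m\Big\langle V(0),\int N\Big\rangle+O(r\mu)+o(\mu).
\]
Subtracting the two Pohozaev identities gives
\[
0>\int\langle A(0)w,w\rangle-m\Big\langle V(0),\int N\Big\rangle-CrX-o(X).
\]
If $n\ge7$, the second term is $o(X)$ and the first is at least $cX$. If $n=6$, the first two terms add up to
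\[
\int\big(\langle A(0)w,w\rangle-12\langle V(0),w\rangle|w|\big)+O(r^2X)\ge cX-Cr^2X .
\]
In both cases we have a contradiction for small $r$.
\end{proof}

The hypotheses of Theorem \ref{t:obs} are satisfied by nondegenerate solutions in every dimension $n\ge6$. On the round sphere, take a positive function $V_0$ with $\Delta V_0(p)>m(m+1)V_0(p)$, and put
\[
V=sV_0,\qquad A=\Delta V_0/V_0+m(m+1)V^{2/m}.
\]
Then $V$ solves \eqref{S} with $d=1$, so $L$ is coercive. For small $s>0$ the inequality required of $A_n(p)$ holds. The operator $L-f'(V)=-\Delta+\Delta V_0/V_0-nV^{2/m}$ then has one negative eigenvalue and no kernel. Thus admissibility cannot be dropped from Theorem \ref{t:high}(i) in any dimension $n\ge6$.

\end{document}
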